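# The Jones polynomial does not detect the unknot modulo any nonzero polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nonzero $f\in\mathbb Z[t^{\pm1}]$ we construct infinitely many prime knots whose Jones polynomial is congruent to $1$ modulo $f$. For constant $f$ this solves a problem of Eliahou and Fromentin. For a modulus $m=p_1\cdots p_k$ we also give explicit examples with $O(p_1+\dots+p_k)$ crossings.

## 1. Introduction

Let $V_K(t)$ be the Jones polynomial of a knot $K$. Motivated by the question of whether $V$ detects the unknot, Eliahou and Fromentin posed the following problem.

**Problem** [EF, Problem 1.1]. Given any integer $m\ge2$, does there exist a nontrivial knot $K$ with $V_K\equiv1 \pmod m$?

### Previous results

- Eliahou and Fromentin solved the case $m=2^k$, using $20\cdot2^{k-1}+1$ crossings. In the tables up to 16 crossings they found examples for $m=3$ and none for $m=5$.
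- Pagel [P] showed that a solution for $m$ gives one for every power of $m$.
- The Burau representation of $B_4$ is unfaithful modulo $2$ and $3$ (Cooper–Long [CL]) and modulo $5$ (Gibson–Williamson–Yacobi [GWY]). Combined with the method of Bigelow [B] and Ito [I], this reaches the moduli $2^a3^b5^c$.
- For nonconstant moduli, Ohyama's $n$-trivial knots [O] handle the powers of $t-1$. Jabłonowski [J] solves $V_K(\zeta)=1$ for roots of unity $\zeta\ne-1$.

To my knowledge, no solution was known for any $m$ with a prime factor $p\ge7$.

### New results

Let $P_N(K)\in\mathbb Z[q^{\pm1}]$ be the $\mathfrak{sl}_N$ polynomial, normalized to be $1$ on the unknot. Thus $P_2(K)=V_K(q^2)$.

**Theorem A.** Let $f\in\mathbb Z[q^{\pm1}]$ be nonzero and let $n\ge2$. There are infinitely many prime knots $K$, with pairwise distinct Jones polynomials, such that
$$P_N(K)\equiv1\pmod f\qquad\text{for all }2\le N\le n .$$

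**Corollary.** The Jones polynomial fails to detect the unknot in every proper quotient ring of $\mathbb Z[t^{\pm1}]$. In particular, the Problem has a positive answer for every $m$. Also, every nonzero algebraic number $\xi$ satisfies $V_K(\xi)=1$ for infinitely many prime knots $K$.

To deduce this, take $g(t)\neq0$ in the kernel of the quotient map and apply Theorem A to $f=g(q^2)$.

**Theorem B.** Let $m=p_1\cdots p_k$ be a product of primes, not necessarily distinct. There is an explicit prime knot $K$ with at most $15(p_1+\dots+p_k)+10$ crossings such that $V_K\ne1$ and $V_K\equiv1\pmod m$.

For $m=2^k$ this replaces the exponential bound of [EF] by $30k+10$.

The knots in both theorems are ribbon, have unknotting number one and have Alexander polynomial $1$. They all satisfy $V_K\ne1$, so they do not decide unknot detection over $\mathbb Z[t^{\pm1}]$ itself. A proof of detection is claimed in the preprint [CC]; nothing here depends on it.

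### Method

Our construction resembles one in Mroczkowski's study of knots with Hopf crossing number at most one [M]. He fixes the projection of a knot along a circle fibration and varies only the winding along the fibres, recorded by arrows. The skein expansion then telescopes. After clearing a fixed denominator, the Jones polynomial is a short sum of monomials in which the arrows move only the exponents. This produces coincidences, such as his distinct knots $K_{2,1}$ and $K_{3,1}$ with equal Jones polynomials.

We build a family with the same behaviour and arbitrarily many winding parameters. For each $k$ and all $x,y\in\mathbb Z^k$ it contains a knot with
$$V=1+\frac{\kappa(t)}{1-t^2}\sum_{i=1}^k c(t)^i\,(t^{2y_i}-t^{2x_i}),$$
where $\kappa$ and $c$ are fixed polynomials. There are $k^k$ vectors $x\in\{1,\dots,k\}^k$, but the corresponding sums have only $e^{O(k)}$ residues modulo $f$. Coincidences are therefore forced, and each one gives a knot with $V\equiv1$.

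We also use the two-coefficient calculus of tangles, as in [EKT, EF], and a Brunnian construction in the spirit of [O]. Standard facts about link polynomials can be found in [L].

## 2. Tangles

The HOMFLYPT polynomial is defined by $P(\text{unknot})=1$ and
$$v^{-1}P(L_+)-vP(L_-)=zP(L_0).$$
Put $\delta=(v^{-1}-v)/z$ and $\Lambda=\mathbb Z[v^{\pm1},z,\delta]\subset\mathbb Z[v^{\pm1},z^{\pm1}]$. The unlink with $j+1$ components has $P=\delta^j$.

The substitution $v=q^N$, $z=q-q^{-1}$ defines a homomorphism $\phi_N:\Lambda\to\mathbb Z[q^{\pm1}]$, and $P_N=\phi_N(P)$. The map $\phi_2$ gives the Jones polynomial, with $t=q^2$. The map $\phi_0$ gives the Alexander polynomial and sends $\delta$ to $0$.

A *tangle* is a diagram in a disc with four ends NW, NE, SE, SW. Until Section 5, tangles are oriented so that the ends point alternately in and out. When inserting a tangle into a diagram we may reverse all of its orientations; this changes none of the quantities below. We use the following notation.

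- $[0]$ consists of two horizontal arcs, and $[\infty]$ of two vertical arcs.
- $S+T$ is the horizontal sum.
- $D(T)$ is the closure joining NW to SW and NE to SE.
- $N(T)$ is the closure joining NW to NE and SW to SE.

The usual reduction to descending diagrams expresses any tangle, modulo skein relations, as
$$T=a(T)[0]+b(T)[\infty],\qquad a(T),b(T)\in\Lambda .$$
Write $d(T)=P(D(T))$. Then
$$d(T)=a(T)+\delta b(T),\qquad P(N(T))=\delta d(T)+(1-\delta^2)b(T).\tag{1}$$
So the two closures determine $a(T)$ and $b(T)$. Expanding a sum gives
$$a(S+T)=a(S)a(T),\qquad b(S+T)=b(S)a(T)+d(S)b(T).\tag{2}$$

**Twists.** Let $\tau$ be a horizontal full twist with two positive crossings. The skein relation gives $\tau=v^2[0]+vz[\infty]$. For $n\in\mathbb Z$, let $\tau^n$ consist of $n$ full twists. Since $D(\tau^n)$ is the unknot, (1) and (2) give
$$a(\tau^n)=v^{2n},\qquad b(\tau^n)=vz\{n\},\qquad\text{where }\ \{n\}=\frac{1-v^{2n}}{1-v^2}\in\mathbb Z[v^{\pm2}].\tag{3}$$

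**A ring.** Let $M$ be $[0]$ together with a small circle around both strands. Then $D(M)$ is the two-component unlink. The link $N(M)$ is the connected sum of a positive and a negative Hopf link, so
$$P(N(M))=(v^2\delta+vz)(v^{-2}\delta-v^{-1}z)=\delta^2-z^2(1-\delta^2).$$
By (1), $b(M)=-z^2$. Hence
$$d(M)=\delta,\qquad a(M)=\lambda:=\delta(1+z^2).\tag{4}$$
Note that $\phi_2(\lambda)\ne0$ and $\phi_0(\lambda)=0$.

## 3. Flowers

Fix $r\ge2$ and read indices modulo $r$. Draw a disc $O$ in the plane, with bands $B_1,\dots,B_r$ leaving it radially in this cyclic order.

Thread a small disc $\Delta_{i+1}$ onto $B_i$, so that $B_i$ pierces its interior once. In the diagram, $B_i$ passes over the circle $\partial\Delta_{i+1}$ and then under it. After this, $B_i$ turns into the sector between $B_i$ and $B_{i-1}$. It ends on the side of $\partial\Delta_i$ facing that sector; recall that $\Delta_i$ is threaded on $B_{i-1}$. There are no further crossings.

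In short, **$B_i$ runs from $O$ through $\Delta_{i+1}$ to $\partial\Delta_i$.** The union of the discs and bands is a ribbon disc. Call its boundary knot $J_r$.

**Lemma 1.** $V_{J_r}\ne1$.

*Proof.* We give a Fox colouring modulo $2^r-1$. Colour $\partial O$ by $0$ and $\partial\Delta_i$ by $2^{r-i}$.

Both edges of $B_i$ start with colour $0$. After passing under $\partial\Delta_{i+1}$ they have twice its colour. This is the colour of $\partial\Delta_i$, as required; for $i=r$ we use $2^r\equiv1$. Where a circle passes under a band, it passes under two edges of equal colour, so it regains its own colour.

The colouring uses both $0$ and $1$, so it is nonconstant modulo any prime dividing $2^r-1$. Such a prime therefore divides $\det J_r=|V_{J_r}(-1)|$. ∎

Remove from each $\Delta_i$ a smaller open disc containing the arc where the band pierces it. This leaves a flat annulus $A_i$ and turns the ribbon disc into an embedded orientable surface $F$. Its oriented boundary is $J_r$ together with one small ring around each band.

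On each $A_i$, away from the bands, choose a box through which the annulus runs vertically. Filling the box with $[\infty]$ leaves $A_i$ intact, and filling it with $[0]$ cuts $A_i$ open.

For tangles $X_1,\dots,X_r$ and $e\in\mathbb Z$, define the *flower*
$$\Theta_e(X_1,\dots,X_r)$$
to be the link obtained from $\partial F$ by putting $X_i$ in the box on $A_i$ and inserting the twists $\tau^e$ in $B_1$. For $e=0$ the diagram has $8r$ crossings outside the boxes.

**Lemma 2.**

1. If some $X_i=[0]$, then $\Theta_e(X_1,\dots,X_r)$ is a connected sum of the links $D(X_j)$.
2. If all $D(X_j)$ are unknots, then cutting the band $B_1$ turns $\Theta_e(X_1,\dots,X_r)$ into the two-component unlink.
3. Cutting the bands of $J_r$ in a total of $j\ge1$ places gives the unlink with $j+1$ components.

*Proof.* Call the part of the link lying along $\Delta_i$ the $i$-th *petal*. Call it *free* if no band passes through it. A free petal is a copy of $D(X_i)$, or of the unknot in case 3. It lies in a ball and is joined to the rest of the link only by $B_i$. We have three isotopies.

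- If petal $i$ is free and $B_i$ is uncut, shrink the petal and pull it back along $B_i$ to $O$. There it becomes a connected summand.
- If $B_i$ is cut, retract its two end pieces along themselves. Shrink any middle pieces to split trivial circles.
- If $X_i=[0]$, the opened annulus together with $B_i$ is an embedded disc whose interior misses the link. Retract it to $O$.

Each isotopy frees petal $i+1$. In every case of the lemma, the second or third isotopy starts the process, and going once around the cycle frees all the petals. Petals on uncut bands become connected summands. Petals on cut bands become split. This gives all three statements. ∎

**Proposition 3.** For all tangles $X_1,\dots,X_r$,
$$P\big(\Theta_e(X_1,\dots,X_r)\big)=\prod_{i=1}^r d(X_i)+v^{2e}\lambda^r\big(P(J_r)-1\big)\prod_{i=1}^r b(X_i).$$

*Proof.* Both sides are linear in each pair $(a(X_i),b(X_i))$. So we may assume that each $X_i$ is $[0]$ or $[\infty]$.

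If some $X_i=[0]$, then $b(X_i)=0$, and the formula follows from Lemma 2(1).

If all $X_i=[\infty]$, the link is $J_r$ with $r+1$ tangles $Y_0,\dots,Y_r$ inserted along its bands: one copy of $\tau^e$ and $r$ copies of $M$. The bands run horizontally through these tangles, so here $[0]$ leaves a band intact and $[\infty]$ cuts it.

Expand every $Y_l$. A term with $j\ge1$ cuts has value $\delta^j$ by Lemma 2(3). The term with no cuts has value $P(J_r)=1+(P(J_r)-1)$. The total is therefore
$$\prod_l\big(a(Y_l)+\delta b(Y_l)\big)+\big(P(J_r)-1\big)\prod_l a(Y_l).$$
By (3) and (4) this equals $\delta^r+v^{2e}\lambda^r(P(J_r)-1)$, as required. ∎

**Corollary 4.** Suppose that $D(X_1),\dots,D(X_{r-1})$ are unknots. Then $K=\Theta_0(X_1,\dots,X_{r-1},\tau)$ is a ribbon knot with Alexander polynomial $1$, and
$$P(K)=1+vz\,\lambda^r\big(P(J_r)-1\big)\prod_{i=1}^{r-1}b(X_i).\tag{5}$$
If $\phi_2(b(X_i))\neq0$ for all $i$, then $V_K\ne1$, and $K$ is prime with unknotting number one.

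*Proof.* One crossing change turns $\tau$ into $[0]$, and hence turns $K$ into the unknot by Lemma 2(1). In particular $K$ is a knot. It is ribbon by Lemma 2(2). Formula (5) follows from Proposition 3, and $\phi_0(\lambda)=0$ gives the Alexander polynomial.

Under the last hypothesis, Lemma 1 and (5) give $V_K\ne1$. So $K$ is nontrivial and has unknotting number one. By Scharlemann's theorem [S], every knot of unknotting number one is prime. ∎

## 4. Proof of Theorem A

### Multiplying the coefficient $b$

Take $r=2$ and draw $\Theta_e(X,\,\cdot\,)$ on the $2$-sphere, leaving the second box empty. The complement of that box is a tangle, which we call $\Psi_e(X)$. The two crossingless fillings of the box give its two closures. Label its ends so that
$$D(\Psi_e(X))=\Theta_e(X,[0]),\qquad N(\Psi_e(X))=\Theta_e(X,[\infty]).$$

**Lemma 5.** There is $c\in\Lambda$ such that, for all $X$ and $e$,
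$$D(\Psi_e(X))\cong D(X),\qquad b(\Psi_e(X))=c\,v^{2e}\,b(X).$$
The polynomial $\phi_2(c)$ is nonzero and vanishes at $q=\sqrt{-1}$.

*Proof.* The first statement is Lemma 2(1). By Proposition 3,
$$P(N(\Psi_e(X)))=\delta d(X)+v^{2e}\lambda^2(P(J_2)-1)\,b(X).$$
Comparing with (1) gives the second statement, with $c$ defined by
$$(1-\delta^2)\,c=\lambda^2(P(J_2)-1).\tag{6}$$
We have $c\in\Lambda$ because $c=b(\Psi_0([\infty]))$. Lemma 1 and (6) give $\phi_2(c)\ne0$. At $q=\sqrt{-1}$, both $\phi_2(\delta)=-q-q^{-1}$ and $\phi_2(\lambda)$ vanish, so $\phi_2(c)$ vanishes too. ∎

### The telescoping family

For $x\in\mathbb Z^k$ put
$$S_x=\sum_{i=1}^k c^i\{x_i\}\in\Lambda .$$

**Proposition 6.** For all $x,y\in\mathbb Z^k$ there is a tangle $T_{x,y}$ such that $D(T_{x,y})$ is the unknot and
$$b(T_{x,y})=vz\,(S_x-S_y).$$

*Proof.* We use induction on $k$, starting from $[0]$ when $k=0$. For $k\geq1$ define $x',y'\in\mathbb Z^{k-1}$ by
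$$x'_i=x_{i+1}-x_1,\qquad y'_i=y_{i+1}-x_1,$$
and set
$$T_{x,y}=\Psi_{y_1}\big(T_{x',y'}+\tau^{x_1-y_1}\big).$$
Neither adding horizontal twists nor applying $\Psi_e$ changes the link type of the closure $D$. So $D(T_{x,y})$ is the unknot. By (2), (3) and Lemma 5,
$$b(T_{x,y})=vz\,c\,\Big(v^{2x_1}(S_{x'}-S_{y'})+v^{2y_1}\{x_1-y_1\}\Big).$$
Now use the identity $v^{2e}(\{j\}-\{l\})=\{j+e\}-\{l+e\}$. The first term in the parentheses becomes $\sum_{i=2}^k c^{i-1}(\{x_i\}-\{y_i\})$. The second becomes $\{x_1\}-\{y_1\}$. ∎

*Remark (not used in the proofs).* The circles around the $2k$ twist regions form an unlink. They can be taken as fibres of the zero-framed product fibration of an unknotted solid torus. Twisting along a fibre adds arrows, in the sense of [M, §2], without changing the projection. So for fixed $k$ the knots $\Theta_0(T_{x,y},\tau)$ come from one arrow diagram with varying numbers of arrows.

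**Lemma 7.** If $x\ne y$, then $\phi_2(S_x-S_y)\ne0$.

*Proof.* Let $j$ be the first index with $x_j\ne y_j$. Then
$$S_x-S_y=c^j\big(\{x_j\}-\{y_j\}+c\,w\big)$$
for some $w\in\Lambda$. Apply $\phi_2$. The first factor is nonzero by Lemma 5. At $q=\sqrt{-1}$ we have $v^2=1$ and $c=0$, so the second factor takes the value $x_j-y_j\ne0$. ∎

### Counting residues

Let $\|g\|$ denote the sum of the absolute values of the coefficients of $g$.

**Lemma 8.** Let $f\in\mathbb Z[q^{\pm1}]$ be nonzero. There is a constant $C$ with the following property. For every integer $L\ge1$, the polynomials $g\in\mathbb Z[q^{\pm1}]$ with exponents in $[-L,L]$ and $\|g\|\le2^L$ lie in at most $C^L$ classes modulo $f$.

*Proof.* After multiplying by a power of $q$, write $f=mf_0$ with $m\ge1$ and $f_0\in\mathbb Z[q]$ primitive. By Gauss's lemma, $f$ divides $g$ as soon as $m$ divides $g$ and $f_0$ divides $g$ in $\mathbb Q[q^{\pm1}]$.

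Our polynomials lie in at most $m^{2L+1}$ classes modulo $m$. It remains to count their classes modulo $f_0$ over $\mathbb Q$. We may assume that $h=\deg f_0\ge1$.

Let $\ell$ be the leading coefficient of $f_0$, and let $R_j$ be the remainder of $(\ell q)^j$ on division by $f_0$. Then $R_0=1$ and
$$R_{j+1}=\ell qR_j-u_jf_0,$$
where $u_j$ is the coefficient of $q^{h-1}$ in $R_j$. By induction, $R_j\in\mathbb Z[q]$ and $\|R_j\|\le(2\|f_0\|)^j$.

So the remainder of $\ell^{2L}q^Lg$ is an integer polynomial of degree less than $h$ and norm at most $2^L(2\|f_0\|)^{2L}$. This remainder determines the class of $g$ modulo $f_0$ over $\mathbb Q$. It has at most $\big(2^{L+1}(2\|f_0\|)^{2L}+1\big)^h$ possible values, which is exponential in $L$. ∎

### Conclusion

Fix $f$ and $n$. Let $x\in\{1,\dots,k\}^k$ and $2\le N\le n$. The exponents of $\phi_N(S_x)$ are $O(k)$, and
$$\|\phi_N(S_x)\|\le k^2\max(1,\|\phi_N(c)\|)^k .$$
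So Lemma 8 applies with $L=Hk$, for an integer $H$ depending only on $n$. The tuple
$$\big(\phi_N(S_x)\bmod f\big)_{2\le N\le n}$$
therefore takes at most $C^{H(n-1)k}$ values.

Choose $k>C^{H(n-1)}$. Among the $k^k$ vectors, two distinct ones $x,y$ give the same tuple. Put
$$K=\Theta_0(T_{x,y},\tau).$$
By Proposition 6 and (5),
$$P(K)=1+v^2z^2\lambda^2\big(P(J_2)-1\big)(S_x-S_y).$$
Hence $P_N(K)\equiv1\pmod f$ for $2\le N\le n$. By Lemma 7 and Corollary 4, $V_K\ne1$ and $K$ is prime.

Finally, suppose that such knots $K_1,\dots,K_j$ have been found. Repeat the argument with $f$ replaced by $2f\prod_i(P_2(K_i)-1)$. For the new knot $K$, the polynomial $P_2(K)-1$ is a multiple of $2(P_2(K_i)-1)$, so it differs from $P_2(K_i)-1$ for each $i$. This gives infinitely many knots with distinct Jones polynomials. ∎

## 5. Proof of Theorem B

For a prime modulus, the Frobenius identity gives an explicit coincidence. We need half twists, so we now use unoriented diagrams and the Kauffman bracket. Put $q=A^{-2}$, so that $t=A^{-4}$ and $\delta=-A^2-A^{-2}$.

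Write $\langle X\rangle=(\alpha,\beta)$ if the bracket of $X$ is $\alpha[0]+\beta[\infty]$. Then $\langle D(X)\rangle=\alpha+\delta\beta$, and
$$\langle X+X'\rangle=\big(\alpha\alpha',\ \alpha\beta'+\beta\langle D(X')\rangle\big).\tag{7}$$
Let $X^\rho$ be $X$ rotated by a quarter turn in the plane. This exchanges $\alpha$ and $\beta$, and exchanges the two closures.

Let $[1]$ be the crossing with bracket $(A,A^{-1})$, and let $[n]$ be a horizontal row of $n$ such crossings, mirrored if $n<0$. Then
$$\langle[\pm2]\rangle=(A^{\pm2},\,1-A^{\mp4}).$$
The ratio $\mu(X)=\alpha/\langle D(X)\rangle$ is multiplicative under tangle sum, and
$$\mu([n])=s^n,\qquad\text{where } s=-A^4=-t^{-1}.$$

Define an operation that adds six crossings:
$$\Phi(X)=\Big(\big(X^\rho+[2]\big)^\rho+[-2]^\rho\Big)^\rho+[2].$$

**Lemma 9.** We have $D(\Phi(X))\cong D(X)$ and
$$\mu(\Phi(X))-1=(1+s+s^2+s^3)\,(\mu(X)-1).$$

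*Proof.* Write $Z=X^\rho+[2]$ and $Y=(Z^\rho+[-2]^\rho)^\rho$, so that $\Phi(X)=Y+[2]$.

For any tangle $W$, the diagrams $N(Z^\rho+W^\rho)$ and $N(Z+W^{\rho\rho})$ agree on the $2$-sphere. Since $[-2]^{\rho\rho}=[-2]$, we get
$$D(Y)=N(Z^\rho+[-2]^\rho)=N(X^\rho+[2]+[-2])\cong N(X^\rho)=D(X).$$
This proves the first claim. Only second Reidemeister moves were used, so also $\langle D(Y)\rangle=\langle D(X)\rangle$.

Let $\langle X\rangle=(\alpha,\beta)$. Since $\langle D([2])\rangle=A^{-6}$, formula (7) gives
$$\langle Z\rangle=\big(A^2\beta,\ A^{-6}\alpha+(1-A^{-4})\beta\big).$$
We have $\langle D([-2]^\rho)\rangle=-A^4-A^{-4}$. By (7) again, the $[0]$-coefficient of $Y$ is
$$A^{-2}\big(A^{-6}\alpha+(1-A^{-4})\beta\big)-A^2(A^4+A^{-4})\beta=A^{-8}\alpha-(A^6+A^{-6})\beta .$$
Put $\mu=\mu(X)$. Then $\beta/\langle D(X)\rangle=(1-\mu)/\delta$, and $(A^6+A^{-6})/\delta=s+1+s^{-1}$. Therefore
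$$\mu(Y)=s^{-2}\mu+(s+1+s^{-1})(\mu-1).$$
Multiplying by $\mu([2])=s^2$ gives the result. ∎

For a prime $p$ define
$$U_p=\Phi^p([p])+[-4p],$$
where $\Phi^p$ is the $p$-fold iterate. This diagram has $11p$ crossings.

**Lemma 10.** The closure $D(U_p)$ is the unknot, and $U_p$ can be oriented as in Section 2. The polynomial $\phi_2(b(U_p))$ is nonzero and divisible by $p$.

*Proof.* By Lemma 9, $D(U_p)$ is the unknot and
$$\begin{aligned}\mu(U_p)&=s^{-4p}\Big(1+(1+s+s^2+s^3)^p(s^p-1)\Big)\\&=t^{4p}+(1-t+t^2-t^3)^p\big(1-(-t)^p\big).\end{aligned}\tag{8}$$
Modulo $p$ we have $1-(-t)^p\equiv(1+t)^p$. Hence
$$\mu(U_p)\equiv t^{4p}+(1-t^4)^p\equiv1\pmod p .$$
The coefficient of $t$ in (8) is $-p$, so $\mu(U_p)\ne1$.

At $A=1$, the bracket of a link with $j$ components is $\pm2^{j-1}$. There (8) gives $\mu(U_p)=1$, so $\langle U_p\rangle=(\pm1,0)$ and $N(U_p)$ has two components. Since $D(U_p)$ is a knot, $U_p$ has no closed components. Its arcs therefore join NW to NE and SW to SE, and we orient them in opposite directions.

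The two oriented closures have the same writhe $w$. By (1), $\phi_2$ therefore sends $(a(U_p),b(U_p))$ to $(-A^3)^{-w}\langle U_p\rangle$. As $d(U_p)=1$, this gives
$$\delta\,\phi_2(b(U_p))=1-\mu(U_p).$$
The right side is nonzero and divisible by $p$. Since $\delta$ is nonzero in the domain $\mathbb F_p[q^{\pm1}]$, the same holds for $\phi_2(b(U_p))$. ∎

*Proof of Theorem B.* Take
$$K=\Theta_0(U_{p_1},\dots,U_{p_k},\tau).$$
By Lemma 10 and Corollary 4, $K$ is a prime knot, and $V_K-1$ is nonzero and divisible by $p_1\cdots p_k=m$. Since each $p_i\geq2$, the number of crossings in its diagram is
$$11\sum_i p_i+2+8(k+1)\le15\sum_i p_i+10 .\qquad ∎$$

**Example.** For a single prime, an algebraic knot suffices. The tangle $[-2]$ is $\tau$ with its orientation forgotten. The skein relation and (1) show that $K_p=N(U_p^\rho+[-2])$, which has at most $11p+2$ crossings, satisfies
$$V_{K_p}=1+\frac{1-t^3}{1+t}\Big((1-t+t^2-t^3)^p\big(1-(-t)^p\big)-(1-t^{4p})\Big).$$
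In particular, $K_7$ is a nontrivial knot with at most 79 crossings whose Jones polynomial is $1$ modulo $7$.
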